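\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\qc}{G(r,p,s,n)}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\fmaj}{\mathrm{fmaj}}
\newcommand{\fdes}{\mathrm{fdes}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\tot}{\mathrm{sum}}
\newcommand{\Mob}{\textrm{M\"ob}}
\newcommand{\WW}{\mathcal W}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}

\title[Representations and the flag major index]{Irreducible representations of projective reflection groups and the flag major index}
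\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biagioli and Caselli found a product formula for the distribution of the flag major index on the projective reflection group $G(r,p,s,n)$, twisted by a one-dimensional character. We remove the restriction on the dimension. For every irreducible representation $\rho$ we determine the eigenvalues of $\sum_g q^{\fmaj(g)}\rho(g)$ and their multiplicities. The eigenvalues are graded traces on the coinvariant algebra of the dual group. This gives the twisted distribution for every character, the distribution on every conjugacy class, and twisted Carlitz identities. We also prove that the operator is always diagonalizable once flag descents are recorded. Without them this fails for every $r>1$ and all large $n$, and for $p=1$ we find the exact threshold.
\end{abstract}

\maketitle

\section{Introduction}

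The signed enumeration of permutations by major index begins with the formula of Gessel and Simion \cite{W}, which expresses $\sum_{\sigma\in S_n}\sign(\sigma)q^{\maj(\sigma)}$ as a product of $q$-integers. After Adin and Roichman \cite{AR} introduced the flag major index, formulas of the same kind were found in type $B$ \cite{AGR} and in type $D$ \cite{Bi}. They were unified by Biagioli and Caselli \cite[Theorem 4.1]{BC} in the setting of the projective reflection groups $G=\qc$ of \cite{Ca}. This family contains the complex reflection groups $G(r,p,n)$ and carries a duality $G\mapsto G^*=G(r,s,p,n)$. Their theorem evaluates $\sum_{g\in G}\chi(g)q^{\fmaj(g)}$ when the character $\chi$ has degree one. Later refinements keep this hypothesis: Eu, Lin and Lo \cite{ELL} add flag descents, mainly for even $n$, and Eu, Fu and Lo \cite{EFL} sum over parabolic quotients.

Here we treat all irreducible characters of all the groups $\qc$. The twisted sum is the trace of the matrix $\sum_g q^{\fmaj(g)}\rho(g)$, and it is the eigenvalues of this matrix that inherit the formula of Biagioli and Caselli. We show that each of them is the graded trace of an element of $G^*$ on the coinvariant algebra of $G^*$, and we determine which elements occur and how often (Theorem~\ref{main}). In particular we obtain the characteristic polynomial of the matrix $(q^{\fmaj(gh^{-1})})_{g,h\in G}$ and the distribution of $\fmaj$ on each conjugacy class of $G$. The same proof takes descents and colors into account, and so extends the Carlitz identities of \cite[\S5]{BC} to arbitrary characters.

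Several cases of these results have been considered before. For $S_n$, Theorem~\ref{main} follows from the work of Garsia and Reutenauer \cite{GaR} and of Gessel and Reutenauer \cite{GeR}. The spectrum of the major index matrix was found by Thibon (see \cite[Theorem 56]{Kr1}), and by Stanley \cite{St} from a theorem of Bidigare, Hanlon and Rockmore \cite{BHR}. For wreath products, class distributions can be extracted from Poirier's colored version of the Gessel--Reutenauer theorem \cite{Po}, and Rozenfeld \cite{Ro} has recently evaluated them at a primitive $rn$-th root of unity. The eigenvalues for wreath products are implicit in the theory of the Mantaci--Reutenauer algebra \cite{BBS,BH}; for $r=2$ see in particular \cite{DT,Pa}. The determinant was computed by McConville, Robertson and Smyth \cite{MRS}, and Krattenthaler \cite[Problem 51]{Kr2} asked for its factor in each irreducible representation. Our method is the one of \cite{BHR,GaR,Pa}: we let sorting operators act on products of Lie polynomials. What we add is a decomposition of $\CC G$ into lines indexed by $G^*$. It handles the representations and the classes that split when $p>1$. These cannot be reached by restricting from the wreath product, and the pieces do have different distributions (Examples~\ref{D4} and~\ref{Dn}).

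In the last section we ask whether the eigenvalues determine the matrix up to similarity. We prove that $\sum_g t^{\fdes(g)}q^{\fmaj(g)}\rho(g)$ is always diagonalizable. At $t=1$ this remains true for $S_n$, but we show that it fails for every $r>1$ when $n$ is large. For $p=1$ we give the exact range; for instance, it holds for $B_n$ if and only if $n\le 3$.

Two questions remain. We do not find the exact range when $p>1$. Moreover, our multiplicities are explicit inner products of characters, and we do not give a positive combinatorial rule for them. For $r=1$ such a rule is what Thrall's problem asks for, and that problem is open; see \cite{HJKY}.

\section{Notation and preliminaries}

In this section we describe the groups and their characters, and recall two classical facts on Lie polynomials.

Throughout, $r,p,s,n$ are positive integers with $p\mid r$, $s\mid r$ and $ps\mid rn$. We write $\zeta_k\eqdef e^{2\pi i/k}$, $\zeta\eqdef\zeta_r$, $[n]\eqdef\{1,\dots,n\}$ and $[k]_q\eqdef1+q+\dots+q^{k-1}$. The least nonnegative residue of $i$ modulo $k$ is $R_k(i)$. For a power series $F$ we let
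$$\{F\}_{q^p}\eqdef\frac1p\sum_{j=0}^{p-1}F(\zeta_p^jq),$$
the sum of the terms of $F$ whose degree in $q$ is a multiple of $p$. The sum of the entries of a vector $f$ is $|f|$. We let $\NN^n(p)\eqdef\{f\in\NN^n : p\text{ divides }|f|\}$, and $\mathcal P_n(p)$ is the set of its weakly decreasing elements.

The group $S_n$ acts on vectors by $(\sigma f)_i=f_{\sigma^{-1}(i)}$. We write $\gamma\in\sigma$ if $\gamma$ is a cycle of $\sigma$, fixed points included. The length of $\gamma$ is $|\gamma|$, the number of cycles is $\cyc(\sigma)$, and $Z(\sigma)$ is the centralizer of $\sigma$ in $S_n$.
\smallskip

The wreath product $G(r,n)$ consists of the pairs $(c;\sigma)\in\ZZ_r^n\times S_n$. We identify $\sigma$ with $(0;\sigma)$ and put $\delta_c\eqdef(c;id)$. The product is then determined by $\delta_c\delta_d=\delta_{c+d}$ and $(c;\sigma)=\sigma\delta_c=\delta_{\sigma c}\sigma$. Let
\begin{align*}
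A&\eqdef\{a\in\ZZ_r^n : |a|\equiv0\bmod p\}\big/\langle(r/s,\dots,r/s)\rangle,\\
B&\eqdef\{b\in\ZZ_r^n : |b|\equiv0\bmod s\}\big/\langle(r/p,\dots,r/p)\rangle.
\end{align*}
The \emph{projective reflection group} $G=\qc$ and its \emph{dual} $G^*=G(r,s,p,n)$ are the subquotients
$$G=\{\delta_a\tau : a\in A,\ \tau\in S_n\},\qquad G^*=\{\delta_b\sigma : b\in B,\ \sigma\in S_n\}$$
of $G(r,n)$. The pairing $\zeta^{a\cdot b}$ is well defined and $S_n$-invariant, and it identifies $B$ with the character group of $A$.

For $b\in B$ let $\St(b)$ be the stabilizer of $b$ in $S_n$, and let $\phi$ be an irreducible character of $\St(b)$. We denote by $\chi_{b,\phi}$ the character of $G$ induced from the character $\delta_a\tau\mapsto\zeta^{a\cdot b}\phi(\tau)$ of $A\rtimes\St(b)$. The $\chi_{b,\phi}$ are irreducible, and every irreducible character of $G$ is of this form \cite[\S8.2]{Se}. If $p>1$ then $\St(b)$ may be larger than the Young subgroup fixing a representative of $b$. This is the case in which a representation of $G(r,n)$ splits on restriction.
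\smallskip

For a finite set $I$ of letters, let $\WW_I$ be the vector space spanned by the words that use each letter of $I$ exactly once. Let $\Lie_I\subseteq\WW_I$ be the span of the iterated brackets, where $[u,v]=uv-vu$. We identify $\WW_{[n]}$ with $\CC S_n$ through one-line notation, so that left multiplication relabels the letters. The \emph{symmetrized product} of $u_1,\dots,u_k$ is the average of their $k!$ concatenation products. We need the following facts; see \cite[Chapters 3 and 8]{Re}.
\begin{itemize}
\item (Poincar\'e--Birkhoff--Witt) The symmetrized product is an isomorphism from $\bigoplus\Lie_{I_1}\otimes\dots\otimes\Lie_{I_k}$ to $\WW_I$, where the sum is over the set partitions $\{I_1,\dots,I_k\}$ of $I$. A product $u_1\cdots u_k$ with $u_j\in\Lie_{I_j}$ differs from the symmetrized product by a combination of symmetrized products with fewer than $k$ factors.
\item (Klyachko \cite{Kl}) The $S_\ell$-module $\Lie_{[\ell]}$ is induced from the character $(1\,2\cdots\ell)\mapsto\zeta_\ell$ of the cyclic group generated by $(1\,2\cdots\ell)$.
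\end{itemize}

Given $\sigma\in S_n$, choose a letter $i_\gamma$ in each cycle $\gamma$. If $\tau\in Z(\sigma)$ then $\tau(i_\gamma)=\sigma^{e_\gamma}(i_{\gamma'})$ for some $e_\gamma$ and some cycle $\gamma'$ of the same length. We let
$$\omega_\sigma(\tau)\eqdef\prod_{\gamma\in\sigma}\zeta_{|\gamma|}^{e_\gamma}.$$
By the next lemma, $\omega_\sigma$ is a linear character of $Z(\sigma)$ that does not depend on the choices.

\begin{lem}\label{lines}
There is a decomposition into lines $\CC S_n=\bigoplus_{\sigma\in S_n}L_\sigma$ such that
\begin{enumerate}
\item[$(a)$] $L_\sigma$ is spanned by a symmetrized product of elements $u_\gamma\in\Lie_\gamma$, $\gamma\in\sigma$;
\item[$(b)$] $\tau L_\sigma=L_{\tau\sigma\tau^{-1}}$ for all $\tau\in S_n$;
\item[$(c)$] each $\tau\in Z(\sigma)$ acts on $L_\sigma$ by the scalar $\omega_\sigma(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
Klyachko's theorem provides $u_\ell(1,\dots,\ell)\in\Lie_{[\ell]}$ with
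$$u_\ell(2,\dots,\ell,1)=\zeta_\ell\,u_\ell(1,\dots,\ell),$$
whose translates by coset representatives of the cyclic group form a basis. For a cycle $\gamma=(i_1\cdots i_\ell)$ put $u_\gamma\eqdef u_\ell(i_1,\dots,i_\ell)$. Moving the starting point of $\gamma$ forward by $e$ steps multiplies $u_\gamma$ by $\zeta_\ell^e$. As $\gamma$ runs over the cyclic permutations of a set $I$, the $u_\gamma$ form a basis of $\Lie_I$. Define $L_\sigma$ by $(a)$. The sum of these lines is direct and equals $\CC S_n$ by the Poincar\'e--Birkhoff--Witt theorem. Relabeling the letters gives $(b)$ and $(c)$.
\end{proof}

\section{Descent-type statistics}

We now recall the statistics of \cite{BC,Ca} and express their generating functions in the group algebra through sorting.

For $g=(c;\sigma)\in G$, the partition $\lambda(g)$ is defined by $\lambda_n(g)\eqdef R_{r/s}(c_n)$ and
$$
\lambda_i(g)-\lambda_{i+1}(g)\eqdef\begin{cases}r&\text{if }c_i=c_{i+1}\text{ and }\sigma(i)>\sigma(i+1),\\ R_r(c_i-c_{i+1})&\text{otherwise.}\end{cases}
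$$
For a partition $\mu$ put $\des(\mu)\eqdef\lceil s\mu_1/r\rceil$ and $\col(\mu)\eqdef\sum_iR_{r/s}(\mu_i)$. The \emph{flag major index}, \emph{flag descent number}, \emph{descent number} and \emph{color} of $g$ are
\begin{align*}
\fmaj(g)&\eqdef|\lambda(g)|,&\fdes(g)&\eqdef\lambda_1(g),\\
\des(g)&\eqdef\des(\lambda(g)),&\col(g)&\eqdef\col(\lambda(g)).
\end{align*}

Let $f\in\NN^I$ and let $\pi$ be a word in $\WW_I$. We denote by $f*\pi$ the rearrangement of $\pi$ along which $f$ weakly decreases and in which letters with the same value of $f$ keep their relative order. We extend $f*$ linearly. For $f\in\NN^n(p)$ and $\mu\in\mathcal P_n(p)$ let
$$\sigma_f\eqdef f*(1\,2\cdots n),\qquad g_f\eqdef\delta_f\sigma_f\in G,\qquad\Xi_\mu\eqdef\sum_{f\in S_n\mu}g_f\in\CC G,$$
where $S_n\mu$ is the set of distinct rearrangements of $\mu$. We also let
$$N(t,q)\eqdef(1-tq^{nr/s})\prod_{i=1}^{n-1}(1-t^sq^{ir}),\qquad N(q)\eqdef N(1,q).$$
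The next lemma is the bijection of \cite[Lemma 5.1]{BC}, read in $\CC G$.

\begin{lem}\label{gf}
With $\mu$ running over $\mathcal P_n(p)$, we have
\begin{align*}
\sum_{g\in G}t^{\des(g)}q^{\fmaj(g)}z^{\col(g)}\,g&=N(t,q)\sum_\mu t^{\des(\mu)}q^{|\mu|}z^{\col(\mu)}\,\Xi_\mu,\\
\sum_{g\in G}t^{\fdes(g)}q^{\fmaj(g)}z^{\col(g)}\,g&=N(t^{r/s},q)\sum_\mu t^{\mu_1}q^{|\mu|}z^{\col(\mu)}\,\Xi_\mu.
\end{align*}
In particular $K(q)\eqdef\sum_{g\in G}q^{\fmaj(g)}g$ equals $N(q)\sum_\mu q^{|\mu|}\Xi_\mu$.
\end{lem}
\begin{proof}
Fix $g=(c;\sigma)$. For $f\in\NN^n$ put $\mu_i=f_{\sigma(i)}$. We have $\sigma_f=\sigma$ if and only if $\mu_i\ge\mu_{i+1}$ for all $i<n$, with strict inequality when $\sigma(i)>\sigma(i+1)$. In this case $\delta_f\sigma_f=(\mu;\sigma)$, and this element represents $g$ if and only if
$$\mu_n\equiv c_n\bmod r/s\qquad\text{and}\qquad\mu_i-\mu_{i+1}\equiv c_i-c_{i+1}\bmod r\quad(i<n).$$
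These congruences force $f\in\NN^n(p)$. The least admissible values of $\mu_n$ and of the differences $\mu_i-\mu_{i+1}$ are those of $\lambda(g)$. So every solution is obtained from $\lambda(g)$, in a unique way, by adding nonnegative multiples of the vector $(r/s,\dots,r/s)$ and of the vectors $(r,\dots,r,0,\dots,0)$ with $i$ nonzero entries, $1\le i<n$. The first vector increases $(|\mu|,\mu_1,\des,\col)$ by $(nr/s,r/s,1,0)$, and the others increase it by $(ir,r,s,0)$. Summing the geometric series shows that $g$ has the same coefficient on both sides.
\end{proof}

\section{Irreducible characters and flag major index}

In this section we compute the spectrum of $K(q)$ in every irreducible representation of $G$.

For $w=\delta_b\sigma\in G^*$ choose a representative of $b$ in $\ZZ_r^n$, put $b(\gamma)\eqdef\sum_{i\in\gamma}b_i$, and let
$$E_w(q)\eqdef\Bigg\{\frac{(1-q^r)(1-q^{2r})\cdots(1-q^{(n-1)r})(1-q^{nr/s})}{\prod_{\gamma\in\sigma}\big(1-\zeta^{b(\gamma)}q^{|\gamma|}\big)}\Bigg\}_{q^p}.$$
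The numerator is $N(q)$, which is a polynomial in $q^p$. A change of representative replaces $q$ by some $\zeta_p^jq$ inside the braces, so $E_w$ is well defined. The fraction is the graded trace of $\delta_b\sigma$ on the coinvariant algebra of $G(r,s,n)$. Hence $E_w(q)$ is the graded trace of $w$ on the coinvariant algebra of $G^*$, which is the part in degrees divisible by $p$ \cite{Ca}.

\begin{thm}\label{main}
Let $\rho$ be the irreducible representation of $\qc$ with character $\chi_{b,\phi}$. For $\sigma\in S_n$ let
$$m_\phi(\sigma)\eqdef\langle\phi,\omega_\sigma\rangle_{\St(b)\cap Z(\sigma)}\in\NN.$$
Then
$$\det\Big(x-\sum_{g\in G}q^{\fmaj(g)}\rho(g)\Big)=\prod_\sigma\big(x-E_{\delta_b\sigma}(q)\big)^{m_\phi(\sigma)},$$
where $\sigma$ runs over representatives of the orbits of $\St(b)$ acting on $S_n$ by conjugation. In particular
$$\sum_{g\in G}\chi_{b,\phi}(g)\,q^{\fmaj(g)}=\sum_\sigma m_\phi(\sigma)\,E_{\delta_b\sigma}(q).$$
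\end{thm}

Let us see what this says in degree one. Then $\St(b)=S_n$ and exactly one $\sigma$ contributes. If $\phi$ is trivial it is the identity. If $\phi=\sign$ it is $\sigma=(1\,2)(3\,4)\cdots$, with $\lfloor n/2\rfloor$ transpositions, because $\omega_\sigma$ and $\sign$ agree on the generators $(2i-1\ \,2i)$ and $(2i-1\ \,2k-1)(2i\ \,2k)$ of $Z(\sigma)$. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. For $b=(j,\dots,j)$ we get
$$\sum_{g\in G}\chi_{b,\phi}(g)q^{\fmaj(g)}=N(q)\Bigg\{\prod_{i=1}^n\frac1{1-\epsilon^{i-1}\zeta^jq}\Bigg\}_{q^p}.$$
Writing each factor $1/(1-y)$ as $[p]_y/(1-y^p)$ gives \cite[Theorem 4.1]{BC}.
\smallskip

The proof has three steps. We first describe the action of $f*$ on the lines $L_\sigma$, then relate it to multiplication by $\Xi_\mu$, and finally group the lines according to the conjugacy classes of $G^*$. The first step goes back to \cite{GaR}.

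\begin{lem}\label{sort}
Let $\{I_1,\dots,I_k\}$ be a set partition of $[n]$, $u_j\in\Lie_{I_j}$ and $f\in\NN^n$. Then $f*(u_1\cdots u_k)=0$ unless $f$ is constant on each $I_j$. In that case $f*$ sorts the factors $u_j$ as if they were letters. Consequently, for $v\in L_\sigma$,
\begin{equation}\label{tri}
f*v\equiv\begin{cases}v&\text{if }\sigma f=f,\\0&\text{otherwise,}\end{cases}\qquad\text{modulo }\bigoplus_{\cyc(\sigma')<\cyc(\sigma)}L_{\sigma'}.
\end{equation}
\end{lem}
\begin{proof}
Exchanging two adjacent letters with different values of $f$ does not change $f*\pi$. So $f*$ factors through the quotient of the free algebra in which such letters commute. In this quotient, an iterated bracket $[u,u']$ on whose letters $f$ is not constant is zero. Indeed, either one of $u,u'$ is zero by induction, or $f$ takes one value on the letters of $u$ and another on those of $u'$, and then $u$ and $u'$ commute. This proves the first assertion, and the second is clear from the definition. Since $\sigma f=f$ means that $f$ is constant on the cycles of $\sigma$, \eqref{tri} follows from Lemma~\ref{lines} and the Poincar\'e--Birkhoff--Witt theorem.
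\end{proof}

For $b\in B$ let $e_b\eqdef|A|^{-1}\sum_{a\in A}\zeta^{-a\cdot b}\delta_a$. Then
\begin{equation}\label{eb}
\delta_ae_b=e_b\delta_a=\zeta^{a\cdot b}e_b,\qquad\tau e_b=e_{\tau b}\tau\quad(\tau\in S_n),
\end{equation}
and the elements $e_b\pi$, with $b\in B$ and $\pi\in S_n$, form a basis of $\CC G$.

\begin{lem}\label{right}
For $b\in B$, $v\in\CC S_n$ and $\mu\in\mathcal P_n(p)$ we have
$$e_b\,v\,\Xi_\mu=e_b\sum_{f\in S_n\mu}\zeta^{b\cdot f}\,f*v.$$
\end{lem}
\begin{proof}
Let $\pi\in S_n$. The vector $\pi f$ takes the value $f_i$ on the letter $\pi(i)$, so $\pi\sigma_f=(\pi f)*\pi$. Hence
$$e_b\,\pi\,g_f=e_b\,\delta_{\pi f}\,\pi\sigma_f=\zeta^{b\cdot\pi f}\,e_b\,\big((\pi f)*\pi\big).$$
As $f$ runs over $S_n\mu$, so does $\pi f$.
\end{proof}

For $w=\delta_b\sigma\in G^*$ and $\mu\in\mathcal P_n(p)$ let
$$\xi_\mu(w)\eqdef\sum_{f\in S_n\mu,\ \sigma f=f}\zeta^{b\cdot f},\qquad\cyc(w)\eqdef\cyc(\sigma).$$
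The function $\xi_\mu$ is the character of the action $w\cdot X^f=\zeta^{b\cdot\sigma f}X^{\sigma f}$ of $G^*$ on the span of the monomials $X^f$, $f\in S_n\mu$. A vector fixed by $\sigma$ is given by one value on each cycle, so
\begin{equation}\label{Exi}
E_w(q)=N(q)\sum_{\mu\in\mathcal P_n(p)}\xi_\mu(w)q^{|\mu|}.
\end{equation}
Thus $\xi_\mu(w)$, $E_w$ and $\cyc(w)$ depend only on the conjugacy class $C$ of $w$ in $G^*$, and we also write them with $C$ in place of $w$. To each such class we attach the following function on $G$:
$$\Lambda_C(\delta_a\tau)\eqdef\sum_{\substack{w=\delta_b\sigma\in C\\ \tau w=w\tau}}\zeta^{a\cdot b}\,\omega_\sigma(\tau).$$

\begin{prop}\label{triang}
Each $\Lambda_C$ is a character of $G$ of degree $|C|$. Every $G$-module $V$, with character $\chi$, has a vector space decomposition $V=\bigoplus_CV_C$ over the conjugacy classes of $G^*$ such that $\dim V_C=\langle\chi,\Lambda_C\rangle$ and
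$$\big(\Xi_\mu-\xi_\mu(C)\big)V_C\subseteq\bigoplus_{\cyc(C')>\cyc(C)}V_{C'}\qquad\text{for all }\mu\in\mathcal P_n(p).$$
\end{prop}
\begin{proof}
For $w=\delta_b\sigma\in G^*$ let $M_w\eqdef e_bL_\sigma$. Then $\CC G$ is the direct sum of the lines $M_w$. By \eqref{eb} and Lemma~\ref{lines}, left multiplication by $\delta_a\tau$ sends $M_w$ to $M_{\tau w\tau^{-1}}$, and it acts on $M_w$ by $\zeta^{a\cdot b}\omega_\sigma(\tau)$ if $\tau w=w\tau$. So $M_C\eqdef\bigoplus_{w\in C}M_w$ is a left ideal of dimension $|C|$ with character $\Lambda_C$.

Write $1=\sum_C\eta_C$ with $\eta_C\in M_C$. The $\eta_C$ are orthogonal idempotents and $M_C=\CC G\,\eta_C$. Put $V_C\eqdef\eta_CV$. Then $V=\bigoplus_CV_C$, and $V_C\cong\mathrm{Hom}_G(M_C,V)$ has the stated dimension.

By Lemma~\ref{right} and \eqref{tri},
$$M_{C'}\big(\Xi_\mu-\xi_\mu(C')\big)\subseteq\bigoplus_{\cyc(C'')<\cyc(C')}M_{C''}.$$
Hence $\eta_{C'}(\Xi_\mu-\xi_\mu(C'))\eta_C=0$ whenever $\cyc(C')\le\cyc(C)$. For these $C'$, the element $\eta_{C'}\Xi_\mu\eta_C$ is therefore $\xi_\mu(C)\eta_C$ if $C'=C$, and zero otherwise. This is the required inclusion.
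\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{gf}, Proposition~\ref{triang} and \eqref{Exi}, the matrix $\rho(K(q))$ is triangular in a suitable basis, and each class $C$ contributes the diagonal entry $E_C(q)$ exactly $\langle\chi_{b,\phi},\Lambda_C\rangle$ times. By Frobenius reciprocity, this number is the multiplicity of $\phi$ in the $\St(b)$-module
$$e_bM_C=\bigoplus_{\sigma\,:\,\delta_b\sigma\in C}e_bL_\sigma.$$
The group $\St(b)$ permutes these lines by conjugating $\sigma$. The stabilizer of $e_bL_\sigma$ is $\St(b)\cap Z(\sigma)$, and it acts on this line by $\omega_\sigma$. So the lines in the orbit of $\sigma$ span the module induced from $\omega_\sigma$, which contains $\phi$ with multiplicity $m_\phi(\sigma)$. Taking all classes $C$ together gives the result.
\end{proof}

\begin{exa}\label{D4}
Let $G=G(2,2,1,4)$, the Weyl group of type $D_4$, and $b=(0,0,1,1)$. Then $N(q)=(1-q^2)(1-q^4)(1-q^6)(1-q^8)$, and $\St(b)$ is generated by $(1\,2)$, $(3\,4)$ and $(1\,3)(2\,4)$. Let $\phi_\pm$ take the values $1,1,\pm1$ on these generators. The characters $\chi_\pm=\chi_{b,\phi_\pm}$ have degree $3$ and are the two halves of an irreducible character of $B_4$. The permutations that contribute are $id$, $(1\,3)(2\,4)$, $(1\,2\,3)$ for $\phi_+$, and $(1\,3)$, $(1\,2\,3\,4)$, $(1\,2\,3)$ for $\phi_-$. Hence
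\begin{align*}
\sum_{g\in G}\chi_+(g)q^{\fmaj(g)}&=\frac{N(q)}{(1-q^2)^2}+\frac{N(q)}{(1+q^2)^2}+(1-q^8)^2,\\
\sum_{g\in G}\chi_-(g)q^{\fmaj(g)}&=\frac{2N(q)}{1-q^4}+(1-q^8)^2.
\end{align*}
\end{exa}

In the regular representation $\dim V_C=|C|$, so the spectrum is indexed by the dual group itself.

\begin{cor}\label{regular}
The characteristic polynomial of the matrix $(q^{\fmaj(gh^{-1})})_{g,h\in G}$ is
$$\prod_{w\in G^*}\big(x-E_w(q)\big).$$
\end{cor}

\begin{cor}\label{classes}
Let $\mathcal K$ be the conjugacy class of $\delta_a\tau$ in $\qc$. Then
$$\sum_{g\in\mathcal K}q^{\fmaj(g)}=\frac{|\mathcal K|}{|G|}\sum_{\substack{w=\delta_b\sigma\in G^*\\ \tau w=w\tau}}\zeta^{-a\cdot b}\,\overline{\omega_\sigma(\tau)}\,E_w(q).$$
\end{cor}
\begin{proof}
Proposition~\ref{triang} gives $\sum_g\chi(g)q^{\fmaj(g)}=\sum_C\langle\chi,\Lambda_C\rangle E_C(q)$ for every character $\chi$. By linearity this holds for every class function, and we apply it to the indicator function of $\mathcal K$.
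\end{proof}

\begin{exa}\label{Dn}
Let $G=G(2,2,1,n)$ with $n=2m$, and $\tau=(1\,2\cdots n)$. The class of $\tau$ in $B_n$ splits into the classes $\mathcal K_+$ of $\tau$ and $\mathcal K_-$ of $\delta_{(1,1,0,\dots,0)}\tau$, each of size $|G|/2n$. In Corollary~\ref{classes}, $\sigma$ is a power of $\tau$ and $b$ is $0$ or $(1,0,\dots,1,0)$. Only the second value of $b$ distinguishes the two classes. The sum of $\omega_\sigma(\tau)$ over the powers $\sigma$ of order $d$ is the M\"obius function $\Mob(d)$. Pairing the orders $d$ and $2d$, for $d$ odd, we find that the distribution on $\mathcal K_+$ minus that on $\mathcal K_-$ is
$$\frac{N(q)}n\sum_{d\mid m,\ d\text{ odd}}\Mob(d)\Big((1-q^{2d})^{-m/d}-(1-(-1)^mq^{2d})^{-m/d}\Big).$$
This is zero for even $m$, and it begins with $q^2$ for odd $m$. So $\fmaj$ has the same distribution on $\mathcal K_+$ and $\mathcal K_-$ if and only if $4\mid n$.
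\end{exa}

\section{Carlitz's identities}

The decomposition in Proposition~\ref{triang} does not depend on $\mu$. In this section we use this fact to bring descents and colors into the previous results.

For $w=\delta_b\sigma\in G^*$ and $k\in\NN$ let
\begin{equation}\label{H}
H_{w,k}(q,z)\eqdef\Bigg\{\prod_{\gamma\in\sigma}\ \sum_{j=0}^k\zeta^{j\,b(\gamma)}\big(q^jz^{R_{r/s}(j)}\big)^{|\gamma|}\Bigg\}_{q^p},
\end{equation}
and put
\begin{align*}
D_w(t,q,z)&\eqdef(1-t)\,N(t,q)\sum_{k\ge0}t^kH_{w,kr/s}(q,z),\\
F_w(t,q,z)&\eqdef(1-t)\,N(t^{r/s},q)\sum_{k\ge0}t^kH_{w,k}(q,z).
\end{align*}

\begin{thm}\label{carlitz}
Theorem~\ref{main} and Corollaries~\ref{regular} and~\ref{classes} remain true if $q^{\fmaj(g)}$ and $E_w$ are replaced by $t^{\des(g)}q^{\fmaj(g)}z^{\col(g)}$ and $D_w$, or by $t^{\fdes(g)}q^{\fmaj(g)}z^{\col(g)}$ and $F_w$. In particular, with the notation of Theorem~\ref{main},
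$$\frac{\sum_{g\in G}\chi_{b,\phi}(g)\,t^{\des(g)}q^{\fmaj(g)}z^{\col(g)}}{(1-t)\,N(t,q)}=\sum_{k\ge0}t^k\sum_\sigma m_\phi(\sigma)\,H_{\delta_b\sigma,\,kr/s}(q,z).$$
\end{thm}
\begin{proof}
By Proposition~\ref{triang}, the two elements in Lemma~\ref{gf} are triangular in the same basis as $K(q)$. Their diagonal entries are obtained by replacing $\Xi_\mu$ with $\xi_\mu(w)$. Choosing a value $j\le k$ on each cycle of $\sigma$ shows that
$$\sum_{\mu\in\mathcal P_n(p),\ \mu_1\le k}\xi_\mu(w)q^{|\mu|}z^{\col(\mu)}=H_{w,k}(q,z).$$
Now $t^i=(1-t)\sum_{k\ge i}t^k$, and $\des(\mu)\le k$ if and only if $\mu_1\le kr/s$. So the diagonal entries are $D_w$ and $F_w$ respectively, and the rest of the proofs is unchanged.
\end{proof}

For the trivial character we recover \cite[Theorems 5.2 and 5.5]{BC}. Taking $\phi=\sign$ and $z=1$ gives the following identity.

\begin{cor}[Signed Carlitz identity]
Let $s\mid jn$, $\chi(\delta_a\tau)=\zeta^{j|a|}\sign(\tau)$ and $m=\lfloor n/2\rfloor$. Then
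$$\frac{\sum_{g\in\qc}\chi(g)\,t^{\fdes(g)}q^{\fmaj(g)}}{(1-t)\,N(t^{r/s},q)}=\Bigg\{\sum_{k\ge0}t^k\,[k+1]_{\zeta^{2j}q^2}^{m}\,[k+1]_{\zeta^jq}^{n-2m}\Bigg\}_{q^p}.$$
\end{cor}

For $S_n$, identities of this kind are due to D\'esarm\'enien and Foata \cite{DF} and to Wachs \cite{W}. For $p=s=1$, the case of even $n$ and the case $r=2$, $q=1$ are in \cite{ELL}.

Since all our matrices are triangular in one basis, we can also take the trace of a product of them.

\begin{cor}
For every class function $\chi$ on $\qc$ and every $k\ge1$,
$$\sum_{g_1,\dots,g_k\in G}\chi(g_1\cdots g_k)\prod_{i=1}^kt_i^{\des(g_i)}q_i^{\fmaj(g_i)}z_i^{\col(g_i)}=\sum_C\langle\chi,\Lambda_C\rangle\prod_{i=1}^kD_C(t_i,q_i,z_i).$$
\end{cor}

If $k=2$ and $\chi$ is the indicator function of the identity, the left side is the joint distribution of the six statistics studied in \cite[\S6]{BC}, and $\langle\chi,\Lambda_C\rangle=|C|/|G|$.

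\section{Diagonalizability}

In this last section we examine whether the triangular matrices found above can be made diagonal. We use the following elementary criterion: a block triangular matrix is diagonalizable if its diagonal blocks are diagonal and no two of them share an eigenvalue.

\begin{thm}\label{diag}
For every representation $\rho$ of $\qc$, the matrix
$$\sum_{g\in G}t^{\fdes(g)}q^{\fmaj(g)}\rho(g)$$
is diagonalizable over $\CC(t,q)$. Hence Theorem~\ref{carlitz} determines it up to similarity.
\end{thm}
\begin{proof}
Group the spaces $V_C$ of Proposition~\ref{triang} according to $\cyc(C)$. By the criterion, it is enough to show that $F_w(t,q,1)$ determines $\cyc(w)$. It determines all the polynomials $H_{w,k}(q,1)$. Since $p\mid r$, \eqref{H} gives
$$H_{w,jr-1}(q,1)=\frac{E_w(q)}{N(q)}\prod_{\gamma\in\sigma}\big(1-q^{jr|\gamma|}\big)\qquad(j\ge1).$$
Letting $j\to\infty$ we recover the nonzero series $E_w(q)/N(q)$. Taking $j=1$ we then recover $\prod_\gamma(1-q^{r|\gamma|})$, whose order of vanishing at $q=1$ is $\cyc(w)$.
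\end{proof}

The situation at $t=1$ is different. We call $K(q)$ \emph{diagonalizable} if $\rho(K(q))$ is diagonalizable over $\CC(q)$ for every $\rho$. This means that the minimal polynomial of $K(q)$ has simple roots, so it can be tested on right multiplication by $K(q)$. Let $\nu(1)\eqdef\infty$. For $r>1$ let $\nu(r)$ be the least element of the set formed by the odd primes dividing $r$ and, if $r$ is even, the number $4$.

\begin{thm}\label{jordan}
\begin{enumerate}
\item[$(a)$] For $G(r,1,s,n)$, the element $K(q)$ is diagonalizable if and only if $n<\nu(r)$.
\item[$(b)$] Let $r>1$. There is an integer $n_0$, depending only on $\nu(r)$, such that $K(q)$ is not diagonalizable for any group $\qc$ with $n\ge n_0$.
\end{enumerate}
\end{thm}

We need some notation. Give each letter $i$ of a finite set $I$ a weight $\alpha_i$, which is a nonzero multiple of a positive power of $q$, and put $\alpha_X\eqdef\prod_{i\in X}\alpha_i$. Working over $\CC((q))$, define an operator on $\WW_I$ by
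$$\Phi_I\,v\eqdef\sum_{f\in\NN^I}\Big(\prod_{i\in I}\alpha_i^{f_i}\Big)\,f*v.$$
This is an operator of the kind considered in \cite{BHR}, with weights that need not be positive. By Lemmas~\ref{gf} and~\ref{right}, if $\alpha_i=\zeta^{b_i}q$ then
\begin{equation}\label{KPhi}
e_b\,v\,K(q)=N(q)\,e_b\,\{\Phi_{[n]}\}_{q^p}\,v\qquad(v\in\CC S_n).
\end{equation}
By \eqref{tri}, $\Phi_I$ is triangular in a basis that does not depend on the weights. It has one diagonal entry $\prod_{\gamma\in\sigma}(1-\alpha_\gamma)^{-1}$ for each permutation $\sigma$ of $I$. The entry of the identity is $\theta_I\eqdef\prod_{i\in I}(1-\alpha_i)^{-1}$.

Let $\tot(v)$ be the sum of the coefficients of $v$. For $X\subseteq I$ let $\pi|_X$ be the subword of $\pi$ on the letters of $X$, and let $\partial_X\pi\eqdef\pi|_X\otimes\pi|_{I\setminus X}$. We extend both maps linearly. Sorting sends words to words and commutes with taking subwords, so
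\begin{equation}\label{inter}
\begin{gathered}
\tot(\Phi_Iv)=\theta_I\,\tot(v),\qquad\partial_X\Phi_I=(\Phi_X\otimes\Phi_{I\setminus X})\,\partial_X,\\
(\Phi_Iv)|_X=\theta_{I\setminus X}\,\Phi_X(v|_X).
\end{gathered}
\end{equation}
Splitting the sum over $f$ according to the set $X$ on which $f$ is positive, we also get, for every word $\pi$,
\begin{equation}\label{rec}
\Phi_I\,\pi=\sum_{X\subseteq I}\alpha_X\,\Phi_X(\pi|_X)\cdot\pi|_{I\setminus X},
\end{equation}
where the dot denotes concatenation.

\begin{lem}\label{block}
The operator $\Phi_I$ is not diagonalizable in the following two cases:
\begin{enumerate}
\item[(i)] $I=[\ell]$ with $\ell$ an odd prime, and $\alpha_i=\zeta_\ell^iq$;
\item[(ii)] $I=[3]$ and $(\alpha_1,\alpha_2,\alpha_3)=(q,-q,-q^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $\theta_I^{-1}=1-\alpha_I$. This polynomial is $1-q^\ell$ in case (i) and $1-q^4$ in case (ii). Only the identity and the full cycles give the eigenvalue $\theta_I$. Indeed, in case (i), if $1<|\gamma|<\ell$ then $1-\alpha_\gamma$ has two roots with ratio $\zeta_{|\gamma|}$, so it does not divide $1-q^\ell$. In case (ii), if $\sigma$ has two cycles then $\prod_\gamma(1-\alpha_\gamma)$ has leading term $+q^4$. The eigenvalues of $\Phi_X\otimes\Phi_{I\setminus X}$ come from the permutations that preserve $X$. So $\theta_I$ is a simple eigenvalue of this operator whenever $\emptyset\ne X\subsetneq I$.

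Suppose that $\Phi_I$ is diagonalizable. By \eqref{inter}, $\tot$ vanishes on the eigenvectors whose eigenvalue is not $\theta_I$. Hence there is a vector $v$ with $\Phi_Iv=\theta_Iv$ and $\tot(v)=1$. Put $v_X\eqdef v|_X$. By \eqref{inter} we have $\Phi_Xv_X=\theta_Xv_X$ and $\tot(v_X)=1$. Both $\partial_Xv$ and $v_X\otimes v_{I\setminus X}$ are eigenvectors for the simple eigenvalue $\theta_I$, and their coefficients sum to $1$, so they are equal. Deleting letters in the second tensor factor gives $\partial_Xv_J=v_X\otimes v_{J\setminus X}$ for $X\subseteq J\subseteq I$. We can now apply \eqref{rec} to $v_J$, and we obtain
\begin{equation}\label{obstr}
\big(\theta_J(1-\alpha_J)-1\big)\,v_J=\sum_{\emptyset\ne X\subsetneq J}\alpha_X\theta_X\;v_X\cdot v_{J\setminus X}\qquad(\emptyset\ne J\subseteq I).
\end{equation}
For $J=I$ the left side is zero. We show that the right side is not.

In case (i), let $2\le|J|<\ell$. The scalar on the left of \eqref{obstr} is $q\sum_{i\in J}\zeta_\ell^i+O(q^2)$, and this sum of roots of unity is nonzero because $\ell$ is prime. Every $\alpha_X$ on the right is divisible by $q$, and $v_{\{i\}}$ is the one-letter word $i$. By induction on $|J|$, the coefficients of $v_J$ lie in $\CC[[q]]$ for all $J\subsetneq I$. For $J=I$, the coefficient of $q$ on the right of \eqref{obstr} is therefore
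$$\sum_{i\in I}\zeta_\ell^i\;v_{\{i\}}\cdot v_{I\setminus\{i\}}\big|_{q=0}.$$
Each term is nonzero since $\tot(v_{I\setminus\{i\}})=1$, and different terms involve words with different first letters. So the sum is nonzero.

In case (ii), put $\kappa_i\eqdef\alpha_i/(1-\alpha_i)$. For $J=\{i,j\}$, Equation \eqref{obstr} reads $(\kappa_i+\kappa_j)v_J=\kappa_i\,ij+\kappa_j\,ji$. We have $\kappa_1+\kappa_2=2q^2+O(q^3)$ and $\kappa_2+\kappa_3=-q+O(q^2)$. For $J=I$, the coefficient of the word $123$ on the right of \eqref{obstr} is then
$$\frac{\kappa_1\kappa_2}{\kappa_2+\kappa_3}+\frac{\kappa_1^2\kappa_2}{\kappa_1+\kappa_2}=q-\frac q2+O(q^2),$$
which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jordan}]
Write $\nu=\nu(r)$. Suppose first that $p=1$ and $n<\nu$. By \eqref{KPhi}, \eqref{tri} and the criterion, it is enough to show that for fixed $b$ the polynomial
$$Q_\sigma(q)\eqdef\prod_{\gamma\in\sigma}\big(1-\zeta^{b(\gamma)}q^{|\gamma|}\big)$$
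determines $\cyc(\sigma)$. If $r$ is odd, every cycle length is coprime to $r$. Then $\prod_{j=0}^{r-1}Q_\sigma(\zeta^jq)=\prod_\gamma(1-q^{r|\gamma|})$, which vanishes to order $\cyc(\sigma)$ at $q=1$. If $r$ is even then $n\le3$, and the leading coefficient $(-1)^{\cyc(\sigma)}\zeta^{|b|}$ of $Q_\sigma$ determines the parity of $\cyc(\sigma)$. It remains to exclude $1-\zeta^{|b|}q^3=\prod_{i=1}^3(1-\zeta^{b_i}q)$ when $n=3$. This equality would make $\zeta_3$ a power of $\zeta$. Then $\nu=3$, contrary to $n<\nu$.

Now let $r>1$ and $n\ge\nu$, with $p$ arbitrary. Define $b'\in\ZZ_r^\nu$ by $b'_i=ir/\nu$ if $\nu$ is odd, and by $b'=(0,r/2,0,r/2)$ if $\nu=4$. Let $\Phi(q)$ be the operator $\Phi_{[\nu]}$ with weights $\zeta^{b'_i}q$. It depends only on $\nu$, and it is not diagonalizable. For odd $\nu$ this is Lemma~\ref{block}(i). For $\nu=4$, substituting the bracket $[3,4]$ for the letter $3$ gives an injection $\WW_{[3]}\to\WW_{[4]}$. By Lemma~\ref{sort}, it identifies the operator of Lemma~\ref{block}(ii) with the restriction of $\Phi(q)$ to an invariant subspace.

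Since $|b'|\equiv0\bmod r$, the vector $b=(b',0,\dots,0)$ represents an element of $B$. By \eqref{inter}, the surjection $v\mapsto v|_{[\nu]}$ intertwines the operator $\{\Phi_{[n]}\}_{q^p}$ in \eqref{KPhi} with a nonzero scalar multiple of
$$\Psi_n(q)\eqdef\sum_{j=0}^{p-1}\bigg(\frac{1-q}{1-\zeta_p^jq}\bigg)^{n-\nu}\Phi(\zeta_p^jq).$$
So if $K(q)$ is diagonalizable, then so is $\Psi_n(q)$. For $p=1$ we have $\Psi_n=\Phi$, and this completes the proof of $(a)$.

For $(b)$, let $\Theta$ be the set of distinct eigenvalues of $\Phi$. Since $\Phi$ is not diagonalizable, $\Pi\eqdef\prod_{\theta\in\Theta}(\Phi-\theta)$ is not zero. Let $\theta^{(n)}$ be obtained from $\theta$ in the same way as $\Psi_n$ is obtained from $\Phi$. As $\Phi$ is triangular in a basis independent of $q$, the eigenvalues of $\Psi_n$ are the $\theta^{(n)}$. If $\Psi_n$ is diagonalizable, it follows that
$$\Pi_n\eqdef\prod_{\theta\in\Theta}\big(\Psi_n-\theta^{(n)}\big)=0.$$
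By \eqref{KPhi} for the group $G(r,\nu)$, the entries of $\prod_{i=1}^\nu(1-q^{ir})\,\Phi(q)$ are polynomials. So the entries and the eigenvalues of $\Phi$ are rational functions with poles of order at most $\nu$. Hence $\Psi_n-\Phi$ and $\theta^{(n)}-\theta$ have order at least $n-2\nu$ at $q=1$. Replacing one factor at a time, we see that $\Pi_n-\Pi$ has order at least $n-\nu(|\Theta|+1)$ there. If $\Pi_n=0$, this number is at most the order of $\Pi$ at $q=1$. That order is finite and depends only on $\nu$, which bounds $n$.
\end{proof}

\end{document}
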